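# Accelerated em algorithm and its application to classical rate distortion theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** After $t$ steps, the em algorithm for rate distortion has error at most $(\log n_2)/t$, where $n_2$ is the size of the reproduction alphabet. We give a deterministic algorithm that uses only em steps and has error $O(\log^8(n_2t)/t^2)$ with a universal constant. It requires a monotonicity condition on a Hesse matrix, which every classical rate distortion problem satisfies at a fixed Lagrange multiplier. As a consequence, the rate distortion function of a source with $n_1$ letters is computed within $\epsilon$ in $O(n_1n_2\epsilon^{-1/2}\log^5(n_2/\epsilon))$ operations, with no violation of the distortion constraint. A randomized variant removes most of the logarithms. We also prove that the order $1/t^2$ is optimal for deterministic methods built from em steps, and that without the monotonicity condition no such method improves the order $1/t$.

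## I. Introduction

The em algorithm minimizes the divergence between a mixture family and an exponential family by alternating two projections [2], [3]. Hayashi [1] proved in a Bregman divergence system that its error is $O(1/t)$, and asymptotically $o(1/t)$, when the $e$-projection does not increase the divergence. For classical rate distortion, this gives the uniform bound $(\log n_2)/t$ with the distortion constraint imposed directly. Blahut's algorithm [4] has the same bound at a fixed Lagrange multiplier.

Later work has kept this order. Chen et al. [5] reduced the cost of precision $\epsilon$ to $O(n_1n_2\epsilon^{-1}\log n_2\,(1+\log|\log\epsilon|))$. He, Saunderson and Fawzi [6] interpreted the method as mirror descent, with global order $1/t$ and local linear convergence for certain instances. The problem with a fixed multiplier is also the log-optimal portfolio problem [7], for which the recent unified analysis [8] again gives $1/t$. Accelerated Bregman methods [9] often show the order $1/t^2$ in experiments, but the corresponding bound contains a gain factor that is known only after the run. Moreover, Aguirre and Ostrovskii [10] proved that smoothness relative to the entropy does not suffice for acceleration. Interior point methods apply as well [11], but their cost is superlinear in the size $n_1n_2$ of the data.

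In this paper, we reduce the dependence on the precision from $\epsilon^{-1}$ to $\epsilon^{-1/2}$ while keeping the cost nearly linear in $n_1n_2$. To our knowledge, no earlier bound of this kind holds for all sources and distortion measures. The key is to replace the entropy by a potential built from the objective function itself. After a simple preprocessing, the divergence of this potential in the direction of the minimizer is bounded by the current error, up to a logarithmic factor. A momentum method then reduces the error by a constant factor in each phase. The general theorem needs an additional hypothesis, Condition (B2), and we show that it cannot be dropped. The quantum case of [1] is not covered.

Several tools come from earlier work. The momentum recursion is a constant-parameter form of those in [12], [13]. Nonnegativity of the data was used for acceleration in packing and covering programs [14] and in nonnegative least squares [15]. Diakonikolas and Kornowski [16] recently accelerated parallel packing and covering solvers by a different data-dependent potential with an inner iteration. Our preprocessing resembles the multiplicative increase of [17], and our exponent $1+1/\log(\cdot)$ follows [18]. The new ingredients are the divergence bound of Lemma 3, the potentials adapted to it, and the inner solver of Lemma 5.

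Section II studies the Bregman divergence generated by the em objective. Section III describes the accelerated algorithm and its convergence speed. Section IV treats rate distortion with and without side information. Section V gives the lower bounds. The longer proofs are collected in the appendices.

## II. Bregman divergence generated by the em objective

Logarithms are natural. Inequalities and quotients of vectors are entrywise, $|q|:=\sum_yq_y$, and $\preceq$ is the positive semidefinite order. Arithmetic operations, comparisons, $\exp$ and $\log$ on real numbers have unit cost. All constants in $O(\cdot)$ are universal. As in [1], the first argument of a Bregman divergence is the base point:
$$D^F(u\|v):=F(v)-F(u)-\langle\nabla F(u),v-u\rangle .$$
Without a superscript, $D(\cdot\|\cdot)$ is the KL divergence.

### A. The em map

Let $|\mathcal X|=n_1$ and $|\mathcal Y|=n_2=n\ge2$, and let $P_X=(p_x)$ have full support. Let $\mathcal M$ be a closed convex set of joint distributions with marginal $P_X$. We delete the letters $y$ that have probability zero under every element of $\mathcal M$. For a real cost $g(x,y)$ and a vector $q\ge0$, we define
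$$J(P,q):=\sum_{x,y}P(x,y)\Big(\log\frac{P(x,y)}{p_xq_y}+g(x,y)\Big),\qquad f(q):=\min_{P\in\mathcal M}J(P,q).$$
Our target is the minimum $f_*$ of $f$ over probability distributions. By lower semicontinuity it is attained by a pair $(P^*,q^*)$, and $q^*=P^*_Y$. For $g=0$, this is the problem of [1] for $\mathcal M$ and the exponential family $\mathcal E=\{P_X\times q\}$.

The function $f$ is convex and nonincreasing, and $f(\lambda q)=f(q)-\log\lambda$. For $q>0$, the minimizer $P^q$ is unique and depends only on $q/|q|$. It satisfies the Pythagorean inequality [19]
$$J(P,q)\ge f(q)+D(P\|P^q)\qquad(P\in\mathcal M).\tag{1}$$
In particular, $P^q_Y>0$. An *em step* is one evaluation of $T(q):=P^q_Y$, that is, an m-step followed by an e-step. By Danskin's theorem,
$$c(q):=-\nabla f(q)=T(q)/q .$$
Hence one em step evaluates $c$ at any positive vector. Note that $c(\lambda q)=c(q)/\lambda$ and $0<q_yc_y(q)\le1$.

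We measure the error by the convex function
$$\Delta(q):=f(q)-f_*+|q|-1=\Delta(q/|q|)+\big(|q|-1-\log|q|\big).\tag{2}$$
Both terms on the right are nonnegative. Also, $\nabla\Delta=\mathbf 1-c$, so $\Delta(q+u)\le\Delta(q)+|u|$ for $u\ge0$. For a distribution $q$, we have $J(P^q,T(q))-f_*\le\Delta(q)$. The left-hand side is the error considered in [1].

The known bound is recovered as follows. For a distribution $q>0$, we have $J(P^*,q)=f_*+D(q^*\|q)$. Thus (1) and data processing give $\Delta(q)\le D(q^*\|q)-D(q^*\|T(q))$. Summing from the uniform distribution $q_{\rm u}$ and using convexity, we obtain
$$\Delta\Big(\frac1t\sum_{i=0}^{t-1}T^i(q_{\rm u})\Big)\le\frac{\log n}{t}.\tag{3}$$

### B. Monotone Hesse matrix

Continuing the labels (B0) and (B1) of [1], we introduce one more condition.

**(B2)** The function $f$ is of class $C^2$ on $\{q>0\}$, and its Hesse matrix satisfies $0\le H_{yy'}(q')\le H_{yy'}(q)$ for all $y,y'$ whenever $0<q\le q'$.

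**Example 1.** Let $A$ be a nonnegative $n_1\times n_2$ matrix with no zero row or column. Let $\mathcal M$ consist of all joint distributions with marginal $P_X$ supported on $\{A_{xy}>0\}$, and put $g=-\log A_{xy}$ on this set. Then
$$f(q)=-\sum_xp_x\log(Aq)_x,\qquad H_{yy'}(q)=\sum_x\frac{p_xA_{xy}A_{xy'}}{(Aq)_x^2}.$$
Hence (B2) holds. Here $T$ is Blahut's update.

For a base point $b>0$ and $v\ge0$, we define
$$G(v):=D^f(b\|b+v),\qquad \omega(v):=\nabla G(v)=c(b)-c(b+v).$$

**Lemma 1.** Under (B2), $c$ is nonincreasing and the following hold.

1. $0<\omega(v)\le\omega(v')\le c(b)$ for $0<v\le v'$.
2. $\omega(\lambda v)\ge\lambda\omega(v)$ for $0\le\lambda\le1$, and $G(\lambda v)\le\lambda^2G(v)$ for $\lambda\ge1$.
3. $H(b+v')\preceq\operatorname{diag}(\omega(v)/v)$ for $0<v\le v'$.

*Proof.* Monotonicity follows from $H_{yy'}\ge0$. If $v\ge\lambda b$ with $\lambda>0$, then $c(b+v)\le c(b)/(1+\lambda)$. This proves 1.

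The integrand in $\omega(\lambda v)=\int_0^\lambda H(b+sv)v\,ds$ is nonincreasing in $s$. Hence $\omega(\lambda v)/\lambda$ is nonincreasing in $\lambda$. Together with $G(\lambda v)=\lambda\int_0^1\langle\omega(\lambda sv),v\rangle ds$, this proves 2.

The same integral gives $H(b+v')v\le\omega(v)$. Since $2u_yu_{y'}\le u_y^2v_{y'}/v_y+u_{y'}^2v_y/v_{y'}$, every real vector $u$ satisfies
$$u^TH(b+v')u\le\sum_y(H(b+v')v)_y\,u_y^2/v_y .$$
This proves 3. ∎

### C. Evaluation of the divergence toward the minimizer

Fix $0<\theta\le1/2$. The *raising step* takes $q>0$ and repeats the following round until $c(q)\le(1+\theta)\mathbf 1$: multiply by $1+\theta$ every $q_y$ for which $c_y(q)>1+\theta$.

**Lemma 2.** Under (B2), the raising step ends after at most $1+\max\{0,-\log\min_yq_y\}/\log(1+\theta)$ rounds. Its output satisfies $\bar q\ge q$ and $\Delta(\bar q)\le\Delta(q)$.

*Proof.* Since $c$ is nonincreasing, a coordinate left unchanged in one round is never raised later. A coordinate is raised only when $q_y<1$, because $q_yc_y(q)\le1$. This bounds the number of rounds.

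On the segment traversed in one round, $c\ge c((1+\theta)q)=c(q)/(1+\theta)$. Hence $\partial_y\Delta<0$ there for every raised coordinate. ∎

The next bound involves neither $n$ nor the smallest entry of $\bar q$.

**Lemma 3.** Assume $c(\bar q)\le(1+\theta)\mathbf 1$, and set $b=\bar q/2$ and $v^*=q^*/2$. Then
$$\Delta(b+v^*)\le\tfrac12\Delta(\bar q),\qquad G(\theta v^*)\le\Delta(\bar q)+2\theta^2 .$$

*Proof.* The first inequality follows from convexity and $\Delta(q^*)=0$. For the second, the scaling laws of $f$ and $c$ give
$$G(\theta v^*)=f(\bar q+\theta q^*)-f(\bar q)+\theta\langle c(\bar q),q^*\rangle .$$
Convexity gives $f(\bar q+\theta q^*)\le\frac{f(\bar q)+\theta f_*}{1+\theta}-\log(1+\theta)$. Therefore
$$G(\theta v^*)\le\frac{\theta}{1+\theta}\big(f_*-f(\bar q)\big)+\theta^2+\theta-\log(1+\theta).$$
By (2) and the inequality $e^s-1-s\ge s^2/2$ for $s\ge0$, we have $f_*-f(\bar q)\le\log|\bar q|\le\sqrt{2\Delta(\bar q)}$. The claim follows from $\theta\sqrt{2\Delta}\le\Delta+\theta^2/2$ and $\theta-\log(1+\theta)\le\theta^2/2$. ∎

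## III. Accelerated em algorithm

In this section, we assume (B2). We let $\bar q$ be an output of the raising step, and set $b=\bar q/2$ and $\Phi(v):=\Delta(b+v)$. In particular, $c(b)\le3\cdot\mathbf 1$.

### A. Momentum step

We partition $\mathcal Y$ into $m$ blocks. This section uses $m=1$, and the randomized variant uses $m=n$. Let $Q\subset[0,\infty)^n$ be a product of closed intervals. Let $\Psi$ be a sum of convex $C^1$ functions of the individual blocks such that
$$D^\Phi(r+z\|r+z')\le D^\Psi(z\|z')\tag{4}$$
for all $r\ge0$ and all $z,z'\in Q$ that differ in at most one block.

Put $\gamma=\theta/m$ and $r_0=b$, and choose $z_0\in Q$ and $\xi\ge0$. A *momentum step* first sets
$$r_{k+1}:=(1-\gamma)r_k+\frac{1-\theta}{m}z_k,\qquad u_k:=r_{k+1}+z_k .\tag{5}$$
It then draws a block $B$ uniformly at random. It changes $z_k$ only in $B$, to a point $z_{k+1}\in Q$ satisfying
$$\langle\nabla\Phi(u_k)+\nabla\Psi(z_{k+1})-\nabla\Psi(z_k),\,z-z_{k+1}\rangle_B\ge-\xi\qquad(z\in Q),\tag{6}$$
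where the subscript restricts the inner product to $B$. We write $v_k:=r_k+z_k$.

**Lemma 4.** If $\theta v^\circ\in Q$, then for every $K\ge1$,
$$\frac1K\sum_{k=0}^{K-1}\mathbb E\,\Phi(v_k)\le\Phi(v^\circ)+\frac{\Phi(v_0)+D^\Psi(z_0\|\theta v^\circ)}{K\gamma}+\frac\xi\gamma .$$

*Proof.* Put $z^\circ=\theta v^\circ$ and $D_k=D^\Psi(z_k\|z^\circ)$. Since $r_{k+1}\ge0$, relation (4) gives
$$\Phi(v_{k+1})\le\Phi(u_k)+\langle\nabla\Phi(u_k),z_{k+1}-z_k\rangle+D^\Psi(z_k\|z_{k+1}).$$
The three-point identity reads
$$D_k=D^\Psi(z_k\|z_{k+1})+D_{k+1}+\langle\nabla\Psi(z_{k+1})-\nabla\Psi(z_k),z^\circ-z_{k+1}\rangle_B .$$
Combining these two relations with (6), we obtain
$$\Phi(v_{k+1})+D_{k+1}\le\Phi(u_k)+\langle\nabla\Phi(u_k),z^\circ-z_k\rangle_B+D_k+\xi .$$
We average over $B$. By (5), $u_k+(z^\circ-z_k)/m=(1-\gamma)v_k+\gamma v^\circ$. Hence convexity yields
$$\mathbb E[\Phi(v_{k+1})+D_{k+1}]\le\mathbb E[(1-\gamma)\Phi(v_k)+D_k]+\gamma\Phi(v^\circ)+\xi .$$
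Summing over $k$ and using $\Phi(v_K)+D_K\ge0$ completes the proof. ∎

### B. Choice of the potential

The choice $\Psi=G$ satisfies the divergence bound we need, but with it (6) is as hard as the original problem. We therefore bend each coordinate slightly. Set
$$\mu=\frac{\theta^3}{8n},\quad \xi=\frac{\theta^3}{8},\quad \eta=\frac1{\log(1/\mu)}<\frac14,\quad \kappa=\frac\eta{1+\eta},\quad Q=[\mu,1]^n,\tag{7}$$
and define
$$\zeta(s):=s(s/\mu)^\eta,\qquad \Psi(z):=G(\zeta(z))/\eta,$$
where $\zeta$ acts entrywise. On $[\mu,1]$ we have $s\le\zeta(s)\le es$ and $\zeta''(s)\ge\eta/s$. With $Z=\operatorname{diag}(\zeta'(z))$,
$$\eta\nabla^2\Psi(z)=ZH(b+\zeta(z))Z+\operatorname{diag}\big(\omega_y(\zeta(z))\zeta''(z_y)\big).\tag{8}$$
Lemma 1 now gives $\nabla^2\Psi(z)\succeq\operatorname{diag}(\omega(z)/z)\succeq\nabla^2\Phi(r+z)$ for all $r\ge0$. Thus (4) holds with $m=1$.

The following procedure realizes (6). It lowers coordinates more slowly than it raises them, which keeps the ratios $\hat\sigma_y/\sigma_y$ bounded.

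> **Algorithm 1: inner iteration**
>
> Compute $w:=\kappa\mu^\kappa\big(\nabla\Psi(z_k)-\nabla\Phi(u_k)\big)$. Set $\sigma_y:=e$ if $w_y>0$, and $\sigma_y:=\mu$ otherwise.
>
> Put $\Lambda:=51n/(\eta\mu)$ and $S:=\lceil48\kappa^{-2}\log(26n\Lambda/(\eta\xi^2))\rceil$.
>
> **Repeat** $S$ times, simultaneously for all $y$ with $w_y>0$:
>
> 1. Let $\hat\sigma_y$ be the point of $[\mu,e]$ nearest to $(w_y/\omega_y(\sigma))^{1/\kappa}$.
> 2. Put $\alpha_y:=\kappa/12$ if $\hat\sigma_y\ge\sigma_y$, and $\alpha_y:=\kappa^2/24$ otherwise.
> 3. Replace $\sigma_y$ by $\sigma_y+\alpha_y(\hat\sigma_y-\sigma_y)$.
>
> **Output** $z_{k+1}:=\zeta^{-1}(\sigma)$.

**Lemma 5.** Algorithm 1 uses $O(\log^3(n/\theta))$ em steps, and its output satisfies (6) with $B=\mathcal Y$.

Appendix A proves this lemma.

### C. Description of the algorithm and its convergence speed

> **Algorithm 2: accelerated em algorithm**
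>
> Let $q^{(0)}$ be the average in (3) with $t=\lceil\log n\rceil$.
>
> **For** $j=0,1,\ldots$, as long as $(3/4)^j>\epsilon$, put $\theta:=\frac12(3/4)^{j/2}$ and perform the following phase.
>
> **Raising step:** Compute $\bar q$ from $q^{(j)}$, and set $b:=\bar q/2$.
>
> **Momentum steps:** With the parameters (7), $m=1$ and $z_0=\mu\mathbf 1$, perform $K:=\lceil72/(\eta\theta)\rceil$ steps using Algorithm 1. Set $q^{(j+1)}:=b+\frac1K\sum_{k<K}v_k$.
>
> **Output** the last vector $q^{(j)}$, normalized to a distribution.

**Theorem 1.** Assume (B2), and let $0<\epsilon\le1/2$. Algorithm 2 outputs a distribution $q$ with $f(q)-f_*\le\epsilon$ after
$$O\big(\epsilon^{-1/2}\log^4(n/\epsilon)\big)$$
em steps. It accesses $\mathcal M$ and $g$ only through these steps, and it needs $O(n)$ further operations per step.

The proof is in Appendix B. In terms of the number $t$ of em steps, the bound (3) is improved to $O(\log^8(nt)/t^2)$. The minimizer need not be unique or have full support, and no condition number appears.

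## IV. Classical rate distortion

### A. Fixed Lagrange multiplier

In Example 1, let $\nu\le n_1$ be the largest number of nonzero entries in a column of $A$. We store only these entries, so one em step costs $O(\nu n_2)$ operations. Theorem 1 applies to every such $A$, and hence also to log-optimal portfolios and to maximum likelihood estimation of mixture weights. When single columns can be read, randomization removes the factor $\log^4(n/\epsilon)$.

**Theorem 2.** In Example 1, for $0<\epsilon\le1/2$, a randomized algorithm outputs a distribution $q$ with $\mathbb Ef(q)-f_*\le\epsilon$ in
$$O\big(\nu n_2(\epsilon^{-1/2}+\log n_2)\big)$$
operations.

The algorithm and its analysis are in Appendix C.

### B. Classical rate distortion without side information

Let $d(x,y)\in\mathbb R\cup\{+\infty\}$ be a distortion measure with at most $\nu$ finite entries in each column. For a channel $W$, let $I(W)$ and $d(W)$ be the mutual information and the average distortion under $W\times P_X$. For a feasible level $D$, the rate distortion function is
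$$R(D):=\min\{I(W):d(W)\le D\}.$$

**Theorem 3.** Let $0<\epsilon,\delta\le1/2$ and $\ell:=2+\lceil\log_2(2(1+\log n_2)/\epsilon)\rceil$. A channel $W$ with
$$d(W)\le D,\qquad I(W)\le R(D)+\epsilon$$
can be computed deterministically in $O(\nu n_2\epsilon^{-1/2}\log^5(n_2/\epsilon))$ operations. It can also be computed with success probability at least $1-\delta$ in
$$O\big(\nu n_2(\epsilon^{-1/2}+\log n_2)\,\ell\log(\ell/\delta)\big)$$
operations. Both bounds are uniform in $P_X$, $d$ and $D$.

*Proof.* **Step 1:** Subtracting $\min_yd(x,y)$ from each row and shifting $D$, we may assume that every row has minimum $0$ and that $D\ge0$. For $\beta\ge0$, we use Example 1 with $A_{xy}=e^{-\beta d(x,y)}$, where $A_{xy}=0$ if $d(x,y)=\infty$. Its minimum is
$$f_*=\min_{W:\,d(W)<\infty}\big(I(W)+\beta d(W)\big)\le\min\{R(D)+\beta D,\ \log n_2\}.$$
The bound $\log n_2$ comes from a channel with zero distortion. Given a distribution $q$ with $\Delta(q)\le\epsilon/2$, put $W_\beta(y|x):=A_{xy}q_y/(Aq)_x$. Then
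$$I(W_\beta)+\beta d(W_\beta)\le f(q)\le\min\{R(D)+\beta D,\ \log n_2\}+\epsilon/2 .\tag{9}$$
If $D=0$, we replace all positive distortions by $\infty$ and output $W_0$. If $D>0$ and $d(W_0)\le D$, we also output $W_0$. In both cases, (9) gives the claim.

**Step 2:** In the remaining case, set $\beta_-=0$ and $\beta_+=(1+\log n_2)/D$. Write $d_\pm$ for the distortions of the channels computed at $\beta_\pm$. By (9), $d_->D\ge d_+$. We bisect the interval, always replacing the endpoint that preserves these two inequalities. No monotonicity of $d(W_\beta)$ is needed. After at most $\ell$ computations in total, $(\beta_+-\beta_-)D\le\epsilon/2$.

Choose $\alpha\in[0,1]$ with $\alpha d_-+(1-\alpha)d_+=D$, and output $W=\alpha W_{\beta_-}+(1-\alpha)W_{\beta_+}$. Then $d(W)=D$. Convexity of $I$ and (9) give
$$I(W)\le R(D)+\frac\epsilon2+(\beta_+-\beta_-)(1-\alpha)(D-d_+)\le R(D)+\epsilon .$$

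**Step 3:** Theorem 1 gives the deterministic cost. For the randomized cost, we apply Theorem 2 at each $\beta$ with precision $\epsilon/4$, repeat it $\lceil\log_2(\ell/\delta)\rceil$ times, and keep the output with the smallest $f$. By Markov's inequality, each computation fails with probability at most $\delta/\ell$. ∎

### C. Classical rate distortion with side information

Suppose that both the encoder and the decoder know $S\in\{1,\dots,n_3\}$, so that the quantity to minimize is $I(X;Y|S)$. We take $(X,S)$ as the source and $(Y,S')$ as the reproduction. The distortion is $d(x,y)$ when $s'=s$, and $\infty$ otherwise.

For every channel with finite distortion, $I(XS;YS')$ equals $I(X;Y|S)$ plus the entropy of $S$. Hence Theorem 3 applies with $\nu\le n_1$ and with $n_2n_3$ in place of $n_2$. The deterministic cost is $O(n_1n_2n_3\epsilon^{-1/2}\log^5(n_2n_3/\epsilon))$.

## V. Lower bounds

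A *$t$-step method* is a deterministic rule that knows the alphabets and $P_X$. It chooses positive vectors $q^1,\dots,q^t$ adaptively, observes each $T(q^i)$, and outputs a positive distribution $q^{t+1}$. The em algorithm and Algorithm 2 are both of this type.

**Theorem 4.** Let $t\ge1$.

(a) Let $N\ge3$ and $t\ge5\log N$. There is a rate distortion problem with $n_1=2$ and $n_2=2N$ on which the em algorithm of [1], started from the uniform distribution, has error at least $\log(N-1)/(4t)$ after $t$ steps.

(b) For every $t$-step method, there is a problem with $g=0$, $n_1=2$, $n_2=O(t^2)$, and $\mathcal M$ defined by finitely many linear constraints, such that $\Delta(q^{t+1})\ge\frac1{32(t+1)}$.

(c) For every $t$-step method, there is an instance of Example 1 with $n_1=2(t+1)$ and $n_2=(t+1)(t+2)$ such that $\Delta(q^{t+1})\ge\frac2{81(t+1)^2}$.

Appendix D contains the proof. By (a), no sharper analysis of the original iteration can give Theorem 3. By (b), the uniform order $1/t$ proved in [1] for closed convex mixture families cannot be improved without an additional condition. By (c), Theorem 1 is optimal among $t$-step methods up to logarithmic factors.

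Part (b) adapts the shifted-coordinate construction of [10] to mixture families. Part (c) combines the chain function of Nemirovski and Nesterov [20] with the idea from [16] of hiding signed vectors in disjoint blocks of a nonnegative matrix.

## VI. Conclusion

Under Condition (B2), the number of em steps needed for precision $\epsilon$ is $\epsilon^{-1/2}$ up to logarithmic factors. Without this condition, the order $\epsilon^{-1}$ is unavoidable. Classical rate distortion, with or without side information, admits the faster order for every source and distortion measure.

These are worst-case complexity results. We have not optimized the constants or tested the algorithms numerically, and the deterministic bound improves on (3) only when $\epsilon$ is below an inverse power of $\log n_2$. Two questions remain open. One is to remove the logarithms from Theorem 1. The other is to find a counterpart of (B2), which is an entrywise condition, for quantum rate distortion.

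## Appendix A: Proof of Lemma 5

**Step 1:** We change variables. Put
$$M(z):=\Psi(z)-\langle\nabla\Psi(z_k)-\nabla\Phi(u_k),z\rangle .$$
For $\sigma=\zeta(z)\in[\mu,e]^n$, we have $z_y=\mu^\kappa\sigma_y^{1-\kappa}$. Since $\eta(1-\kappa)=\kappa$,
$$\eta M(z)=N(\sigma):=G(\sigma)-\sum_y\frac{w_y\sigma_y^{1-\kappa}}{1-\kappa}.$$
If $w_y\le0$, then $N$ is nondecreasing in $\sigma_y$, so fixing $\sigma_y=\mu$ does not change $\min N$. In Steps 1–3, $y$ now runs over the remaining coordinates.

The point $\hat\sigma_y$ minimizes the convex function
$$N_y(s):=\omega_y(\sigma)s-\frac{w_ys^{1-\kappa}}{1-\kappa}$$
on $[\mu,e]$. Put $\Gamma_y:=N_y(\sigma_y)-N_y(\hat\sigma_y)\ge0$. Convexity of $G$ gives
$$N(\sigma)-\min N\le\sum_y\Gamma_y .\tag{10}$$

**Step 2:** We show by induction that $\hat\sigma_y\le3\sigma_y$. This holds initially because $\sigma_y=e$. Let primes denote the next iterate. Since $\sigma'\ge(1-\kappa^2/24)\sigma$, Lemma 1 gives $\omega(\sigma')\ge(1-\kappa^2/24)\omega(\sigma)$. Hence, by Bernoulli's inequality,
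$$\hat\sigma'_y\le(1-\kappa^2/24)^{-1/\kappa}\hat\sigma_y\le(1-\kappa/24)^{-1}\hat\sigma_y\le(1+\kappa/12)\hat\sigma_y .$$
If $\hat\sigma_y\ge2\sigma_y$, then $\sigma_y'\ge(1+\kappa/12)\sigma_y$, so the ratio $\hat\sigma_y/\sigma_y$ does not increase. Otherwise, the new ratio is at most $2(1+\kappa/12)/(1-\kappa^2/24)<3$.

**Step 3:** We show geometric convergence. Write $\omega_y=\omega_y(\sigma)$. For $s$ strictly between $\sigma_y$ and $\hat\sigma_y$, the point $\hat\sigma_y$ lies between $s$ and $(w_y/\omega_y)^{1/\kappa}$. Therefore
$$|N_y'(s)|\ge\omega_y\big|1-(\hat\sigma_y/s)^\kappa\big|\ge\kappa\omega_y\frac{|s-\hat\sigma_y|}{\max\{s,\hat\sigma_y\}}\ge\kappa\omega_y\frac{|s-\hat\sigma_y|}{3\sigma_y}.$$
The middle inequality uses $1-u^\kappa\ge\kappa(1-u)$ for $u\le1$, and $u^\kappa-1\ge\kappa(1-1/u)$ for $u\ge1$. The last uses Step 2. Integration gives
$$\Gamma_y\ge\frac{\kappa\omega_y(\hat\sigma_y-\sigma_y)^2}{6\sigma_y}.\tag{11}$$

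Every point of the segment from $\sigma$ to $\sigma'$ is at least $\sigma/2$. By Lemma 1, $\nabla^2G\preceq2\operatorname{diag}(\omega(\sigma)/\sigma)$ on this segment. Using the convexity of $N_y$, then (11), and then $\kappa^2/24\le\alpha_y\le\kappa/12$, we obtain
$$
\begin{aligned}
N(\sigma')-N(\sigma)&\le\sum_y\Big(-\alpha_y\Gamma_y+\frac{\alpha_y^2\omega_y(\hat\sigma_y-\sigma_y)^2}{\sigma_y}\Big)\\
&\le-\sum_y\alpha_y\Big(1-\frac{6\alpha_y}\kappa\Big)\Gamma_y\le-\frac{\kappa^2}{48}\sum_y\Gamma_y .
\end{aligned}
$$
By (10), each iteration multiplies $M-\min_QM$ by at most $1-\kappa^2/48$.

**Step 4:** We derive (6). On $[\mu,1]$, we have $\zeta'\le4$ and $\zeta''\le1/\mu$. Also $\omega_y\le3$ and $|\partial_y\Phi|\le2$. Thus $|\partial_yM|\le12/\eta+2\le13/\eta$, and the initial value of $M-\min_QM$ is at most $13n/\eta$. By the choice of $S$, the output satisfies $M(z_{k+1})-\min_QM\le\xi^2/(2\Lambda)$.

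Relation (8) and Lemma 1 give $\nabla^2M\preceq\frac{51}{\eta\mu}I$. Hence, for $z\in Q$ and $\tau=\xi/\Lambda\le1$,
$$-\frac{\xi^2}{2\Lambda}\le M(z_{k+1}+\tau(z-z_{k+1}))-M(z_{k+1})\le\tau\langle\nabla M(z_{k+1}),z-z_{k+1}\rangle+\frac{\tau^2\Lambda}2 .$$
This rearranges to (6).

Once $c(b)$ is known, each evaluation of $\omega$, $\nabla\Psi$ or $\nabla\Phi$ takes one em step and $O(n)$ operations. Finally, $S=O(\log^3(n/\theta))$. ∎

## Appendix B: Proof of Theorem 1

**Step 1:** We show that each phase satisfies
$$\Delta(q^{(j+1)})\le\tfrac58\Delta(q^{(j)})+\tfrac12\theta^2 .\tag{12}$$
Write $\bar\Delta=\Delta(\bar q)$, which is at most $\Delta(q^{(j)})$ by Lemma 2. Choose $v^\circ=v^*+(\mu/\theta)\mathbf 1$, so that $\theta v^\circ\in Q$. Lemma 3 and $\Delta(q+u)\le\Delta(q)+|u|$ give
$$\Phi(v^\circ)\le\bar\Delta/2+\theta^2/8,\qquad\Phi(v_0)=\Delta(\bar q+\mu\mathbf 1)\le\bar\Delta+\theta^2 .$$
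Moreover,
$$D^\Psi(z_0\|\theta v^\circ)\overset{(a)}\le\Psi(\theta v^\circ)\overset{(b)}\le\frac{e^2}\eta G(\theta v^*+\mu\mathbf 1)\overset{(c)}\le\frac{e^2}\eta(\bar\Delta+2\theta^2+3n\mu)\le\frac{8\bar\Delta+17\theta^2}\eta .$$
Here (a) uses $\Psi\ge0$, $\nabla\Psi\ge0$ and $\theta v^\circ\ge z_0$. Step (b) uses $\zeta(s)\le es$ and Lemma 1. Step (c) uses $\omega_y\le3$ and Lemma 3.

Since $K\theta\ge72/\eta$, Lemmas 4 and 5 and convexity yield
$$\Delta(q^{(j+1)})\le\frac{\bar\Delta}2+\frac{\theta^2}8+\frac{9\bar\Delta+18\theta^2}{72}+\frac{\theta^2}8 ,$$
which proves (12).

**Step 2:** By (3), $\Delta(q^{(0)})\le1$. Since $\theta^2/2=(3/4)^j/8$ in phase $j$, relation (12) gives $\Delta(q^{(j)})\le(3/4)^j$ by induction. By (2), normalization does not increase $\Delta$. Hence the output has error at most $\epsilon$.

**Step 3:** We count em steps. The entries of $q^{(0)}$ are at least $n^{-2}$, and $q^{(j+1)}\ge b\ge q^{(j)}/2$. By Lemma 2, the raising step of phase $j$ takes $O((j+\log n)/\theta)$ em steps. By Lemma 5, the momentum steps take $O(\theta^{-1}\log^4(n/\theta))$.

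In every phase, $j=O(\log(1/\epsilon))$ and $\theta\ge\sqrt\epsilon/2$. The values $1/\theta$ form a geometric sequence with sum $O(\epsilon^{-1/2})$. This gives the stated count. ∎

## Appendix C: Proof of Theorem 2

We keep the initialization and the values of $\theta$ from Algorithm 2, and modify each phase.

**Step 1:** We choose a separable potential. Put $a_{xy}=A_{xy}/(Ab)_x$ and $\varphi(s)=s-\log(1+s)$, so that $G(v)=\sum_xp_x\varphi((av)_x)$. Define $h$ on $[0,\infty)$ by $h(0)=h'(0)=0$ and $h''(s)=\min\{1,s^{-2}\}$. Then $\varphi''\le h''\le4\varphi''$. We set
$$\Psi(z):=\sum_y\psi_y(z_y),\qquad\psi_y(s):=\sum_xp_xh(a_{xy}s).$$
For $r,z\ge0$,
$$\partial_y^2\Phi(r+z)\le\sum_xp_xa_{xy}^2\varphi''(a_{xy}z_y)\le\psi_y''(z_y).$$
Thus (4) holds with $m=n$ and $Q=[0,\infty)^n$. Since $\varphi$ is convex and vanishes at $0$, it is superadditive on $[0,\infty)$. Hence $\Psi\le4G$.

**Step 2:** We take $z_0=0$, $\xi=0$ and $K=\lceil40n/\theta\rceil$. We set $q^{(j+1)}=b+v_k$ for an independent uniformly random $k\in\{0,\dots,K-1\}$. By Lemma 3,
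$$D^\Psi(0\|\theta v^*)=\Psi(\theta v^*)\le4\Delta(\bar q)+8\theta^2 .$$
Lemma 4 with $v^\circ=v^*$ gives
$$\mathbb E[\Delta(q^{(j+1)})\mid\bar q]\le\frac{\Delta(\bar q)}2+\frac{5\Delta(\bar q)+8\theta^2}{40}.$$
So (12) holds in expectation, and $\mathbb E\Delta(q^{(j)})\le(3/4)^j$.

**Step 3:** We implement a momentum step in $O(\nu)$ operations. Following [13], [21], write $r_k=\rho z_k+(1-\gamma)^k\tilde r_k$ with $\rho=(1-\theta)/\theta$. Then (5) becomes
$$u_k=z_k/\theta+(1-\gamma)^{k+1}\tilde r_k,\qquad\tilde r_{k+1}=\tilde r_k-\rho(1-\gamma)^{-k-1}(z_{k+1}-z_k).$$
Only one coordinate of $z_k$ and $\tilde r_k$ changes. Storing $Ab$, $Az_k$ and $A\tilde r_k$, we compute $\partial_y\Phi(u_k)$ and update these vectors in $O(\nu)$ operations.

Condition (6) asks for a minimizer of $\psi_y(s)-ws$ over $s\ge0$, where $w=\psi_y'(z_{k,y})-\partial_y\Phi(u_k)$. By (4), this function majorizes $\Phi$ along the coordinate $y$ up to a constant. It therefore tends to infinity by (2), and a minimizer exists. If $w\le0$, the minimizer is $0$. Otherwise it solves
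$$s\sum_{x:\,a_{xy}s\le1}p_xa_{xy}^2+\sum_{x:\,a_{xy}s>1}p_x(2a_{xy}-1/s)=w,$$
whose left-hand side is increasing in $s$.

To locate the root among the breakpoints $1/a_{xy}$, we repeatedly test the median of the undecided breakpoints. We accumulate the coefficients of $s$, $1$ and $1/s$ for the decided ones. Each test halves the undecided set, so linear-time selection gives total cost $O(\nu)$. A quadratic equation then determines $s$.

**Step 4:** We perform the raising step one coordinate at a time. Each $q_y$ in turn is multiplied by the smallest power $(1+\theta)^i$, $i\ge0$, that makes $c_y\le1+\theta$. The proof of Lemma 2 applies unchanged. Binary search finds $i$ with $O(\log((2+j+\log n)/\theta))$ evaluations of $c_y$, each of cost $O(\nu)$.

The initialization costs $O(\nu n\log n)$, and all momentum steps together cost $O(\nu n\epsilon^{-1/2})$. All raising steps together cost $O(\nu n\log(1/\epsilon)\log(\epsilon^{-1}\log(2n)))$, which is $O(\nu n(\epsilon^{-1/2}+\log n))$. ∎

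## Appendix D: Proof of Theorem 4

Let $h_2$ be the binary entropy. In (a) and (b), $X$ is uniform on $\{0,1\}$, and $Y=(Y_1,Y_2)$ takes values in $\{0,1\}\times\{1,\dots,N\}$. In (b) and (c), we put $K=t+1$.

*Proof of (a).* Set
$$\lambda=\frac{\log(N-1)}{t\log7}\le\frac18,\qquad d(x,(i,j))=\mathbb 1[x\ne i]+\lambda\mathbb 1[j\ne1],\qquad D=\frac14 .$$
The m-step gives a channel $W(y|x)\propto q_ye^{-\beta d(x,y)}$ with distortion $D$. By induction, $Y_1$ is the output of a binary symmetric channel with crossover probability $\pi=1/(1+e^\beta)$, and $Y_2$ is independent of $(X,Y_1)$.

Let $\rho=\Pr[Y_2\ne1]$. The constraint $\pi+\lambda\rho=1/4$ forces $\pi\ge1/8$, that is, $\beta\le\log7$. The odds $\rho/(1-\rho)$ start at $N-1$, and each step multiplies them by $e^{-\beta\lambda}\ge7^{-\lambda}$. Hence $\rho\ge1/2$ after $t$ steps.

The mutual information is $\log2-h_2(1/4-\lambda\rho)$, whereas $R(1/4)\le\log2-h_2(1/4)$. The error is therefore at least $\frac\lambda2\log3\ge\log(N-1)/(4t)$. ∎

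*Proof of (b).* **Step 1:** Put $\delta=1/(2K(K+1))$ and $N=K+2/\delta$. For distinct letters $j_1,\dots,j_K$ and a distribution $r$ on $\{1,\dots,N\}$, define
$$s_k(r):=\min_{i\le k}(r_{j_i}+i\delta).$$
Let $\mathcal M$ consist of the distributions with $P(x,i,j)=P(1-x,1-i,j)$ and
$$\Pr[X\ne Y_1]\le\tfrac14+\tfrac18s_K(r),$$
where $r$ is the distribution of $Y_2$. These are finitely many linear constraints, and the right-hand side is less than $1/2$.

Write $\pi_j=\Pr[X\ne Y_1\mid Y_2=j]$ and $\tilde q_j=\sqrt{q_{(0,j)}q_{(1,j)}}$. Then
$$J(P,q)=\sum_jr_j\big(\log(r_j/\tilde q_j)-h_2(\pi_j)\big).$$
Since $h_2$ is concave and increasing on $[0,1/2]$, we have $f(q)=\min_rL_K(r,q)$, where
$$L_k(r,q):=\sum_jr_j\log\frac{r_j}{\tilde q_j}-h_2\Big(\frac14+\frac{s_k(r)}8\Big).$$
Each $L_k$ is strictly convex in $r$. The value $T(q)$ is the product of the uniform distribution on $\{0,1\}$ and the minimizer of $L_K(\cdot,q)$.

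**Step 2:** We choose the letters adaptively. Given $q=q^k$, pick an unused letter $j_k$ with $\tilde q_{j_k}/|\tilde q|\le1/(N-K)=\delta/2$. The minimizer $r$ of $L_k(\cdot,q)$ has full support. Its optimality condition reads $r_j\propto\tilde q_je^{\lambda_j}$ with $0\le\lambda_j\le h_2'(1/4)/8<\log2$. Thus $r_{j_k}\le\delta$, and $s_k(r)\le(k+1)\delta$.

It follows that $s_K(r)=s_k(r)$ for every choice of the later letters. Since $L_K\ge L_k$, the same $r$ minimizes $L_K(\cdot,q)$. So the answers are consistent with the final family $\mathcal M$.

**Step 3:** For the output $q^K$, we have $|\tilde q|\le1/2$ and $s_K(r)\le1/(2K)$. Hence
$$f(q^K)\ge\log2-h_2\big(\tfrac14+\tfrac1{16K}\big).$$
The uniform distribution on $\{0,1\}\times\{j_1,\dots,j_K\}$ shows that $f_*\le\log2-h_2(\frac14+\frac1{8K})$. Since $h_2'\ge1/2$ on $[1/4,5/16]$, the difference is at least $1/(32K)$. ∎

*Proof of (c).* **Step 1:** Divide $\mathcal Y$ into $K$ blocks of size $K+1$. Let $v^k$ be a vector supported on block $k$, with entries in $[-1,1]$ and at least one entry equal to $1$. Let $M_k(q)$ be the total mass of $q$ on blocks $k-1$ and $k$, where block $0$ means block $K$. Put $z_k(q)=\langle v^k,q\rangle$ for $k\ge1$, and $z_0(q)=M_1(q)/2$.

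Let $P_X$ be uniform on $\{1,\dots,K\}\times\{+,-\}$, and define the nonnegative matrix $A$ by
$$(Aq)_{k,\pm}:=M_k\pm\tfrac12(z_k-z_{k-1}).$$
Then
$$f(q)=-\frac1{2K}\sum_{k=1}^K\log\Big(M_k^2-\frac{(z_k-z_{k-1})^2}4\Big).\tag{13}$$
For a distribution $q$, the vector $u=Aq/4$ is a distribution. It equals $P_X$ when $q$ puts mass $1/K$ on an entry with $v^k_y=1$ in each block. Hence $\Delta(q)=D(P_X\|u)$ for every distribution $q$.

**Step 2:** After seeing $q^k$, we choose $v^k$ orthogonal to $q^1,\dots,q^k$. A nonzero such vector exists because the block has $K+1$ letters, and we scale it so that an entry of largest modulus is $1$.

At $q^i$, we have $z_k=0$ for all $k\ge i$. So the terms of (13) with $k>i$ have gradients that do not involve any of the vectors $v^1,\dots,v^K$. Thus $T(q^i)$ depends only on $v^1,\dots,v^i$, and the answers are consistent with the final matrix.

**Step 3:** At the output $q^K$, we have $z_K=0$. Therefore
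$$\|P_X-u\|_1\ge\sum_k|u_{k,+}-u_{k,-}|=\frac14\sum_k|z_k-z_{k-1}|\ge\frac{M_1}8 .$$
Comparing the masses of $\{(1,+),(1,-)\}$ also gives $\|P_X-u\|_1\ge|M_1-2/K|$. Together these imply $\|P_X-u\|_1\ge2/(9K)$. Pinsker's inequality yields $\Delta(q^K)\ge2/(81K^2)$. ∎
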